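# Meager non-measurable filters without Sierpinski sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that $U(\mathcal N)=\aleph_1$ yields a meager non-measurable filter on $\omega$. This solves a problem of Bartoszyński, Goldstern, Judah and Shelah. The filter comes from a general free set theorem, for which $U(\mathcal N)\le \mathrm{cov}(\mathcal N)$ is enough. The same theorem gives a meager non-null subfield of $\mathbb R$, and a meager non-null subgroup of every non-discrete locally compact group.

---

The purpose of this note is to show that an arbitrary non-measurable set of size $\aleph_1$ can do work for which a Sierpinski set has been used until now. We first fix some terms.

$U(\mathcal N)$ denotes the least size of a non-null set, and $\mathrm{cov}(\mathcal N)$ the least number of null sets covering $2^\omega$. A *Sierpinski set* is an uncountable set of reals with no uncountable null subset. Filters on $\omega$ are proper, contain the cofinite sets, and are viewed as subsets of $2^\omega$.

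We write $\mu$ for the product measure on any $(2^\omega)^k$. A *cube of length $m$* is a set $[\sigma_1]\times\dots\times[\sigma_k]$ with $\sigma_i\in 2^m$, and its diameter is $2^{-m}$. Hausdorff dimension is denoted by $\dim$, so $\dim (2^\omega)^k=k$. A set $X$ is *free* for a $k$-ary relation $R$ if no $k$-tuple of distinct points of $X$ belongs to $R$.

Talagrand [Ta] found in ZFC a null filter without the Baire property. For the dual object, a meager non-measurable filter, he assumed $\mathrm{cov}(\mathcal N)=2^{\aleph_0}$. In [BGJS] it was shown that the Cohen model has no such filter. It was also shown there that one exists if there is a (generalized) Sierpinski set, or if $U(\mathcal N)<\mathfrak b$. The following was left open.

> (Bartoszyński, Goldstern, Judah, Shelah) Does $U(\mathcal N)=\aleph_1$ imply that there is a meager non-measurable filter?

This problem motivated [JS], where Judah and Shelah closed the obvious route to it: they built a model with $U(\mathcal N)=\aleph_1$ and no Sierpinski set. We show that the answer is nevertheless positive.

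**Theorem.** *If $U(\mathcal N)\le\mathrm{cov}(\mathcal N)$, and in particular if $U(\mathcal N)=\aleph_1$, then there is a meager non-measurable filter on $\omega$.*

We will obtain this from a much more general statement (Theorem 8). Under the same hypothesis, any countably many relations of less than full dimension have a common free set of outer measure one. For comparison, Mycielski [My] found perfect free sets for null relations, but in general these must be null. Non-meager free sets for meager relations exist in ZFC, by [BZ] and [MRZ].

A set can be kept free through a transfinite recursion by adding a random point at each step. The difficulty is that the resulting set may be null. We will instead add at each step a compact set that depends on two parameters. The first parameter takes few values and secures outer measure, whatever the second is (Lemma 4). The second is chosen at random and secures freeness, whatever the first is (Lemma 7).

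Non-null unions of few closed null sets were studied in [BS]. Two finite tools are borrowed. Lemma 2 is a variant of the usual probabilistic construction of samplers (see [Zu]), and the use of random polynomials to get limited independence goes back to [Jo]. We also use Hoeffding's inequality [Ho]: the average of $s$ independent $[0,1]$-valued variables falls more than $t$ below its mean with probability at most $\exp(-2st^2)$, and the same bound holds for deviations above the mean.

**1. Definition.** For $n<\omega$ let $I_n=[n^3,(n+1)^3)$ and $F_n=2^{I_n}$. We make $F_n$ a field whose addition is coordinatewise addition modulo 2. Identifying the number $4^i$ with $\{0,\dots,4^i-1\}$, let
$$U_n=\prod_{i<n}4^i,\qquad A=\prod_{i<\omega}4^i .$$
Since $|U_{n+1}|=2^{n(n+1)}\le 2^{3n^2+3n+1}=|F_n|$, we can fix an injection of $U_{n+1}$ into $F_n$. Through it, polynomials over $F_n$ are evaluated at points of $U_{n+1}$.

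Let $P_n$ be the set of polynomials over $F_n$ of degree at most $n$, and let $P=\prod_n P_n$. Both $A$ and $P$ carry the product of the uniform probability measures. As measure spaces they are isomorphic to $2^\omega$.

For $n\geq 1$, an *$n$-table* is a function $\rho:U_{n+1}\to F_n$. We say that $\rho$ *respects* a set $E\subseteq F_n$ if for **all** $p\in P_n$ and all $u\in U_n$,
$$\frac{|\{i<4^n:(\rho+p)(u^\frown i)\in E\}|}{4^n}\ \ge\ \frac{|E|}{|F_n|}-\frac1{n^2}.$$

**2. Lemma.** *There is $n_*$ such that for each $n\ge n_*$ there are $n$-tables $\langle\rho_v:v\in 2^{n^4}\rangle$ with the following property. For every $E\subseteq F_n$, there are fewer than $|F_n|$ strings $v$ such that $\rho_v$ does not respect $E$.*

*Proof.* Fix $E$ and choose an $n$-table $\rho$ uniformly at random. For given $p$ and $u$, the $4^n$ values $(\rho+p)(u^\frown i)$ are independent and uniform in $F_n$. By Hoeffding's inequality, $\rho$ fails to respect $E$ with probability at most
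$$q_n=|P_n|\,|U_n|\exp(-2\cdot 4^n/n^4).$$
As $|P_n|\,|U_n|=2^{O(n^3)}$, we have $2^{n^4+1}q_n<1$ for all large $n$.

For such $n$ choose the tables $\rho_v$ independently, and put $h=|F_n|$. There are $2^h$ sets $E$, and at most $(2^{n^4})^h$ sets of $h$ strings. So the probability that some $E$ is not respected by $h$ of the tables is at most
$$2^h\,(2^{n^4})^h\,q_n^h<1.\qquad\square$$

These tables are fixed from now on.

**3. Definition.** A *code* is a pair $c=(y,\sigma)$, where $y\in2^\omega$ and $\sigma\in 2^{m^3}$ for some $m\ge n_*$. For such a code and $g=\langle g_n:n<\omega\rangle\in P$, define $x_{c,g}:A\to 2^\omega$ by
$$x_{c,g}(a)\restriction m^3=\sigma,\qquad x_{c,g}(a)\restriction I_n=(\rho_{y\restriction n^4}+g_n)(a\restriction(n+1))\quad(n\ge m).$$
Let $C_{c,g}$ be the range of $x_{c,g}$. For a fixed code, the string $x_{c,g}(a)\restriction n^3$ depends only on $a\restriction n$ and $g\restriction n$.

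**4. Lemma.** *Let $Y\subseteq2^\omega$ have positive dimension, and let $K\subseteq 2^\omega$ be closed with $\mu(K)>0$. Then there is a code $c=(y,\sigma)$ with $y\in Y$ such that, for every $g\in P$, the set $x_{c,g}^{-1}(K)$ has positive measure in $A$.*

*Proof.* For a finite string $\tau$ let $d(\tau)=\mu(K\cap[\tau])/\mu([\tau])$. For $n\ge n_*$, $\tau\in2^{n^3}$ and $t\in[0,1]$, let
$$E_{\tau,t}=\{e\in F_n: d(\tau\cup e)>t\}.$$
For fixed $\tau$ these sets form a chain, so there are at most $|F_n|+1$ of them. Let $B_n$ be the set of $v\in 2^{n^4}$ such that $\rho_v$ fails to respect some $E_{\tau,t}$ with $\tau\in 2^{n^3}$. By Lemma 2,
$$|B_n|\le 2^{n^3}(|F_n|+1)|F_n|=2^{O(n^3)}.$$
Hence $\sum_n|B_n|2^{-sn^4}<\infty$ for every $s>0$, and so
$$\dim\{y\in 2^\omega:(\exists^\infty n)\ y\restriction n^4\in B_n\}=0.$$

Take $y\in Y$ outside this set. Choose $m\ge n_*$ such that $y\restriction n^4\notin B_n$ for all $n\ge m$, and
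$$\delta:=\mu(K)-\sum_{n\ge m}n^{-2}>0.$$
Choose $\sigma\in 2^{m^3}$ with $d(\sigma)\ge\mu(K)$, and let $c=(y,\sigma)$.

Now let $g\in P$ be arbitrary, and write $x=x_{c,g}$. Fix $n\ge m$ and $u\in U_n$. Let $\tau$ be the common value of $x(a)\restriction n^3$ for $a\supseteq u$, and let $e_i=(\rho_{y\restriction n^4}+g_n)(u^\frown i)$. The table $\rho_{y\restriction n^4}$ respects every $E_{\tau,t}$, so
$$\frac1{4^n}\sum_{i<4^n}d(\tau\cup e_i)=\int_0^1\frac{|\{i:e_i\in E_{\tau,t}\}|}{4^n}\,dt\ \ge\int_0^1\frac{|E_{\tau,t}|}{|F_n|}\,dt-\frac1{n^2}=d(\tau)-\frac1{n^2}.$$
Averaging over $u$ and summing the errors, we get
$$\int_A d\big(x(a)\restriction n^3\big)\,da\ge\delta\qquad\text{for all }n\ge m.$$
Thus each set $\{a\in A:[x(a)\restriction n^3]\cap K\ne\emptyset\}$ has measure at least $\delta$. These sets decrease with $n$. Since $K$ is closed, their intersection is $x^{-1}(K)$. $\square$

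**5. Definition.** Let $k\ge0$. A set $R\subseteq(2^\omega)^k$ is *sparse* if there are $\varepsilon>0$ and sets $G_n$, each a union of cubes of length $n^3$, such that

- $\mu(G_n)\le 2^{-\varepsilon n^3}$ for all large $n$;
- every point of $R$ lies in infinitely many $G_n$.

The space $(2^\omega)^0$ is a single point of measure one, so its only sparse subset is empty.

For $1\le j\le k$ and $C\subseteq2^\omega$, let
$$R^j[C]=\{\bar z\in(2^\omega)^{k-j}:(x_1,\dots,x_j,\bar z)\in R\text{ for some distinct }x_1,\dots,x_j\in C\}.$$

**6. Fact.** *If $k\ge1$, $R\subseteq (2^\omega)^k$ and $\dim R<k$, then $R$ is sparse.*

*Proof.* Let $\dim R<s<k$. There are cubes $Q_i$, of lengths $\ell_i\geq 1$, such that $\sum_i2^{-s\ell_i}\le1$ and each point of $R$ lies in cubes $Q_i$ of arbitrarily large length. Let $G_n$ be the union of the $Q_i$ with $(n-1)^3<\ell_i\le n^3$. Then $\mu(G_n)\le2^{-(k-s)(n-1)^3}$, so $\varepsilon=(k-s)/2$ works. $\square$

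**7. Lemma.** *Let $c$ be any code, let $R\subseteq(2^\omega)^k$ be sparse, and let $1\le j\le k$. Then $R^j[C_{c,g}]$ is sparse for almost every $g\in P$.*

*Proof.* Let $c=(y,\sigma)$ with $\sigma\in 2^{m^3}$, and let $\varepsilon$ and $G_n$ witness that $R$ is sparse. For $u\in U_n$, let $x_g(u)$ be the common value of $x_{c,g}(a)\restriction n^3$ for $a\supseteq u$. For $\bar\tau\in(2^{n^3})^j$, let
$$G_n(\bar\tau)=\{\bar z\in (2^\omega)^{k-j}:[\tau_1]\times\dots\times[\tau_j]\times\{\bar z\}\subseteq G_n\}.$$
Then $\sum_{\bar\tau}\mu(G_n(\bar\tau))=2^{jn^3}\mu(G_n)$.

Put $l=\lfloor\sqrt n\rfloor$. We consider only $n$ so large that $l\ge\max(m,j)$ and $\mu(G_n)\le 2^{-\varepsilon n^3}$. Let $W_n$ be the set of $\bar u\in (U_n)^j$ such that $u_1\restriction l,\dots,u_j\restriction l$ are distinct, and let
$$H_n(g)=\bigcup_{\bar u\in W_n}G_n\big(x_g(u_1),\dots,x_g(u_j)\big).$$
This is a union of cubes of length $n^3$. Distinct points of $C_{c,g}$ come from distinct points $a_1,\dots,a_j$ of $A$, and then $(a_1\restriction n,\dots,a_j\restriction n)\in W_n$ for all large $n$. Hence every point of $R^j[C_{c,g}]$ lies in infinitely many $H_n(g)$.

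It remains to estimate $\mu(H_n(g))$ for random $g$. Fix $\bar u\in W_n$, and let $l\le i<n$. The points $u_1\restriction(i+1),\dots,u_j\restriction(i+1)$ are distinct, and $j\le i+1$. By interpolation, the values of $g_i$ at these points are independent and uniform in $F_i$. This remains true after the fixed table $\rho_{y\restriction i^4}$ is added.

The polynomials $g_i$ are independent of each other. So the restriction of $(x_g(u_1),\dots,x_g(u_j))$ to $[l^3,n^3)$ is uniformly distributed. In particular, the tuple equals any given $\bar\tau$ with probability at most $2^{-j(n^3-l^3)}$. Therefore
$$\int_P\mu\Big(G_n\big(x_g(u_1),\dots,x_g(u_j)\big)\Big)\,dg\le 2^{jl^3}\mu(G_n).$$
Since $|W_n|\le2^{jn^2}$ and $l^3\le n^2$, we obtain
$$\int_P\mu(H_n(g))\,dg\le 2^{2jn^2-\varepsilon n^3}.$$
By Markov's inequality and the Borel–Cantelli lemma, almost every $g$ satisfies $\mu(H_n(g))\le2^{-\varepsilon n^3/2}$ for all large $n$. $\square$

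A non-null subset of $2^\omega$ has dimension one. So $U(\mathcal N)\le\mathrm{cov}(\mathcal N)$ implies the following, which is all that we will use:

$$(*)\qquad\text{some } Y\subseteq 2^\omega \text{ with } |Y|\le\mathrm{cov}(\mathcal N)\text{ has positive Hausdorff dimension.}$$

**8. Theorem.** *Assume $(*)$. For $i<\omega$ let $R_i\subseteq(2^\omega)^{k_i}$, where $k_i\geq 1$ and $\dim R_i<k_i$. Then there is $X\subseteq 2^\omega$, of outer measure one and of size $U(\mathcal N)$, which is free for every $R_i$.*

*Proof.* Let $Y$ be a set of positive dimension of the least possible size $\kappa$. Then $\kappa$ is uncountable, $\kappa\le\mathrm{cov}(\mathcal N)$, and $\kappa\le U(\mathcal N)$. List the codes $(y,\sigma)$ with $y\in Y$ as $\langle c_\alpha:\alpha<\kappa\rangle$.

By recursion on $\alpha<\kappa$ we choose $g^\alpha\in P$ and increasing families $\mathcal R_\alpha$ of sparse sets, with $|\mathcal R_\alpha|\le|\alpha|+\aleph_0$. Let $\mathcal R_0$ consist of the $R_i$ and their images under permutations of coordinates. These are sparse by Fact 6. At limits take unions.

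Suppose $\mathcal R_\alpha$ is given. Fewer than $\kappa$ null sets do not cover $P$. So by Lemma 7 there is $g^\alpha$ such that, for $C_\alpha=C_{c_\alpha,g^\alpha}$, all members of
$$\mathcal R_{\alpha+1}=\mathcal R_\alpha\cup\{R^j[C_\alpha]:R\in\mathcal R_\alpha,\ 1\le j\le\text{the arity of }R\}$$
are sparse.

We claim that $\bigcup_\alpha C_\alpha$ is free for each $R_i$. Suppose that some tuple of distinct points of this union lies in $R_i$. Assign to each of its points one $\alpha$ such that the point is in $C_\alpha$. After permuting coordinates, we have $R\in\mathcal R_0$, ordinals $\alpha_1<\dots<\alpha_t$, and
$$(\bar x_1,\dots,\bar x_t)\in R,$$
where $\bar x_s$ consists of $j_s\geq 1$ distinct points of $C_{\alpha_s}$. Then $(\bar x_2,\dots,\bar x_t)$ belongs to $R^{j_1}[C_{\alpha_1}]\in\mathcal R_{\alpha_1+1}$. If $t>1$, this set is in $\mathcal R_{\alpha_2}$, and we can remove $\bar x_2$ in the same way. After $t$ steps we reach a nonempty sparse subset of $(2^\omega)^0$, which is impossible.

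Finally, let $A'\subseteq A$ have outer measure one and size $U(\mathcal N)$. By the zero-one law, such a set is obtained by closing a smallest non-null set under finite changes. Put
$$X=\{x_{c_\alpha,g^\alpha}(a):\alpha<\kappa,\ a\in A'\}.$$
Then $X$ is free for every $R_i$, and $|X|\le U(\mathcal N)$. Let $K$ be closed with $\mu(K)>0$. The code given by Lemma 4 is some $c_\alpha$. Since that lemma holds for every $g$, the set $x_{c_\alpha,g^\alpha}^{-1}(K)$ has positive measure, and so it meets $A'$. Thus $X$ meets $K$. It follows that $X$ has outer measure one, and hence $|X|=U(\mathcal N)$. $\square$

**9. Fact.**

(a) *Theorem 8 holds with $[0,1]^d$ in place of $2^\omega$, for relations $R_i\subseteq([0,1]^d)^{k_i}$ with $\dim R_i<dk_i$.*

(b) *Let $f:M\to M'$ be a real analytic map between second countable analytic manifolds, not constant on any nonempty open set. If $L\subseteq M'$ and $\dim L=0$, then $\dim f^{-1}(L)\le\dim M-1$.*

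*Proof.* (a) Let $\theta:2^\omega\to[0,1]^d$ distribute the bits cyclically among $d$ binary expansions. This map preserves measure. A subset of $[0,1]^{dk}$ of diameter at most $2^{-m}$ meets boundedly many closed dyadic cubes of side $2^{-m}$. So its preimage in $(2^\omega)^k$ is covered by boundedly many cubes of length $dm$. Hence the preimage of $R_i$ has dimension at most $(\dim R_i)/d<k_i$. Apply Theorem 8 to these preimages and take $\theta[X]$.

(b) Let $D=\dim M$, and work in charts. At a point where $df=0$, take a nonvanishing partial derivative of least positive order. Some derivative of order one less vanishes at this point and has nonzero gradient there. So these points are covered by countably many hypersurfaces.

Near any other point, a component of $f$ can be used as one of the coordinates. In these coordinates $f^{-1}(L)$ is contained in $L'\times\mathbb R^{D-1}$ for some $L'\subseteq\mathbb R$ of dimension zero. This product has dimension at most $D-1$. $\square$

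**10. Corollary.** *Assume $(*)$. Then $\mathbb R$ has a non-null subfield containing no Liouville number. In particular, it has a meager non-null subfield.*

*Proof.* The set $L$ of Liouville numbers is comeager, has dimension zero, and contains no rational. Let $f$ be a nonconstant quotient of two integer polynomials in $k$ variables, defined where the denominator is nonzero. By Fact 9(b), $\dim f^{-1}(L)<k$. There are countably many such $f$, so Fact 9(a) gives a non-null $X\subseteq[0,1]$ which is free for all the sets $f^{-1}(L)$. Each irrational element of $\mathbb Q(X)$ is the value of some such $f$ at distinct points of $X$. Hence $\mathbb Q(X)\cap L=\emptyset$. $\square$

Poór [Po] proved it consistent that no locally compact group has a meager non-null subgroup. In the opposite direction we get the following. The reduction to two special cases is the one used in [Po].

**11. Corollary.** *Assume $(*)$. Then every non-discrete locally compact Hausdorff group $G$ has a meager subgroup which is not null for Haar measure.*

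*Proof.* By the Gleason–Yamabe theorem, $G$ has an open subgroup $G'$ with arbitrarily small compact normal subgroups $N$ such that $G'/N$ is a Lie group. If one of these quotients is not discrete, let $\Gamma$ be its identity component. Otherwise all these $N$ are open. Then we take a strictly decreasing sequence $N_0\supset N_1\supset\cdots$ of them and let $\Gamma=N_0/\bigcap_n N_n$.

In both cases $\Gamma$ is the quotient of an open subgroup of $G$ by a compact normal subgroup. We will find a meager subgroup of $\Gamma$ which has full outer measure in some compact set of positive measure. The quotient map is continuous and open, has compact kernel, and carries Haar measure to Haar measure. So the preimage of this subgroup will be as required.

List all group words as $w_i$, $i<\omega$, where $w_i$ has $k_i\geq 1$ variables. We will choose a dense $G_\delta$ set $L\subseteq\Gamma$ and a map $\varphi:[0,1]^d\to\Gamma$ such that each relation
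$$R_i=\{(t_1,\dots,t_{k_i}):w_i(\varphi(t_1),\dots,\varphi(t_{k_i}))\in L\}$$
has dimension less than $dk_i$. The map $\varphi$ will be either the restriction of a chart or a measure preserving Borel map. If $X$ is given by Fact 9(a), then the subgroup generated by $\varphi[X]$ misses $L$ and has the desired outer measure.

*Case 1: $\Gamma$ is a connected Lie group of dimension $d\ge1$.* Let $L$ be a dense $G_\delta$ set of dimension zero which omits the identity. Let $\varphi$ be the restriction of an analytic chart. Each map $w_i:\Gamma^{k_i}\to\Gamma$ is analytic. So either its only value is the identity, or Fact 9(b) applies to it. In either case $\dim R_i<dk_i$.

*Case 2: $\Gamma$ is infinite, profinite and metrizable.* Choose a decreasing base at the identity consisting of open normal subgroups $\Gamma_n$, whose indices $\gamma_n\geq 2$ satisfy $\gamma_{n+1}\ge(n+1)^2\gamma_n^4$. Let $\nu_i$ be the image under $w_i$ of the Haar probability measure on $\Gamma^{k_i}$.

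Each coset of $\Gamma_n$ splits into $\gamma_{n+1}/\gamma_n$ cosets of $\Gamma_{n+1}$. Among these pick one to which $\sum_{i\le n}\nu_i$ gives mass at most $(n+1)\gamma_n/\gamma_{n+1}$. Let $O_n$ be the union of the $\gamma_n$ cosets so picked. Then $L=\bigcap_m\bigcup_{n\ge m}O_n$ is a dense $G_\delta$ set, and
$$\nu_i(O_n)\le(n+1)\gamma_n^2/\gamma_{n+1}\le\gamma_{n+1}^{-1/2}\qquad(i\le n).$$

Take $d=1$. Using nested interval partitions, choose $\varphi$ so that the preimage of each coset of $\Gamma_n$ is an interval of length $1/\gamma_n$. As $\Gamma_{n+1}$ is normal, $w_i^{-1}(O_n)$ is a union of products of cosets of $\Gamma_{n+1}$. For $n\geq i$, its preimage in $[0,1]^{k_i}$ therefore consists of at most $\gamma_{n+1}^{k_i-1/2}$ cubes of side $1/\gamma_{n+1}$. Hence $\dim R_i\le k_i-\frac12$. $\square$

We now return to filters and prove the theorem announced at the beginning.

**12. Theorem.** *Assume $U(\mathcal N)\le\mathrm{cov}(\mathcal N)$, or only $(*)$. Then there is a meager non-measurable filter on $\omega$ generated by $U(\mathcal N)$ sets. In particular, if $U(\mathcal N)=\aleph_1$, there is such a filter with $\aleph_1$ generators.*

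*Proof.* For $k,r\ge1$, let $R_{k,r}$ be the set of $(x_1,\dots,x_k)\in(2^\omega)^k$ such that
$$\left|\frac{|x_1\cap\dots\cap x_k\cap m|}{m}-2^{-k}\right|>\frac1r$$
for infinitely many $m$. By Hoeffding's inequality, for a given $m$ this inequality holds on at most $2^{km+1}\exp(-2m/r^2)$ cubes of length $m$. Hence $\dim R_{k,r}<k$.

By Theorem 8 there is a set $X$, of outer measure one and of size $U(\mathcal N)$, which is free for all the $R_{k,r}$. So the intersection of any $k$ distinct members of $X$ has asymptotic density $2^{-k}$.

We finish as in [BGJS]. The set $X$ and the cofinite sets generate a filter $\mathcal F$, all of whose members have positive lower density. The sets of lower density zero form a dense $G_\delta$, so $\mathcal F$ is meager. The sets $\mathcal F$ and $\{\omega\setminus x:x\in\mathcal F\}$ are disjoint, and both have outer measure one. So $\mathcal F$ is not measurable. $\square$

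**13. Remark.** Theorem 12 contains Talagrand's result and the result of [BGJS] on generalized Sierpinski sets, since each of their hypotheses implies $U(\mathcal N)\le\mathrm{cov}(\mathcal N)$.

Its last assertion is best possible within Cichoń's diagram. Rosłanowski and Shelah [RS] built a model in which $\mathrm{cof}(\mathcal M)=\aleph_1$ and every meager subgroup of $2^\omega$ is null. A filter is a translate of its dual ideal, which is a subgroup of $2^\omega$. So all meager filters are null in that model. Thus, for a cardinal $\mathfrak x$ of the diagram, ZFC (if consistent) proves that $\mathfrak x=\aleph_1$ gives a meager non-measurable filter exactly when $\mathfrak x$ is $U(\mathcal N)$ or $\mathrm{cof}(\mathcal N)$.

**14. Remark.** A Sierpinski set yields non-null free sets for all null relations, including those of full dimension. We do not know whether $U(\mathcal N)=\aleph_1$ is enough for this. The proof of Lemma 7 needs $\mu(G_n)$ to be small compared with $|U_n|^{-k}$, and an arbitrary null relation gives no such bound.
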